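\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\I}{\mathcal{I}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\om}{\omega}
\newcommand{\z}{\zeta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Carleson measures without maximal functions]{Carleson measures for weighted Bergman spaces without maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note is about the weighted Bergman space $A^p_\om$ induced by a regular or rapidly increasing weight $\om$. Pel\'aez and R\"atty\"a described the bounded and the compact embeddings $A^p_\om\subset L^q(\mu)$, $0<p\le q<\infty$, by a condition on Carleson squares. A short proof of their theorem is given. It rests on the Poisson inequality for subharmonic functions and an exponential factor that goes back to Jones. No maximal function, covering lemma, interpolation or Hardy space embedding theorem is used. Their description of the bounded integral operators $T_g$ on $A^p_\om$ is then recovered from Green's formula.
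\end{abstract}

\maketitle

\section{Introduction}

Let $\H(\D)$ be the space of analytic functions in the unit disc $\D$. By a \emph{radial weight} we mean an integrable function $\om:\D\to(0,\infty)$ with $\om(z)=\om(|z|)$. For $0<p<\infty$, it induces the \emph{weighted Bergman space} $A^p_\om$ of all $f\in\H(\D)$ such that
$$
\|f\|_{A^p_\om}^p=\int_\D|f|^p\om\,dA<\infty,\qquad dA=\frac{dx\,dy}{\pi}.
$$
A continuous radial weight is \emph{regular}, $\om\in\R$, if the quotient
\begin{equation}\label{quotient}
\frac{\int_r^1\om(s)\,ds}{\om(r)(1-r)},\quad 0\le r<1,
\end{equation}
stays between two positive constants. It is \emph{rapidly increasing}, $\om\in\I$, if this quotient tends to infinity as $r\to1^-$.

A positive Borel measure $\mu$ on $\D$ is a \emph{$q$-Carleson measure for $A^p_\om$} if the identity operator $I_d:A^p_\om\to L^q(\mu)$ is bounded. As usual, Borel measures are taken to be finite on compact sets. We write $\om(E)=\int_E\om\,dA$, and to an arc $I$ of the unit circle $\T$, of length $|I|$, we attach the \emph{Carleson square}
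$$
S(I)=\{s\z:\ \z\in I,\ \max\{0,1-|I|\}\le s<1\}.
$$

For the Hardy spaces, such measures were described by Carleson~\cite{Ca} when $q=p$, and by Duren~\cite{Du} when $q>p$. An early result for Bergman spaces is that of Hastings~\cite{Ha}. Our purpose is to give a simpler proof of the following theorem of Pel\'aez and R\"atty\"a~\cite[Theorem~2.1]{PR}.

\begin{theorem}\label{main}
Let $0<p\le q<\infty$, $\om\in\I\cup\R$, and let $\mu$ be a positive Borel measure on $\D$.
\begin{itemize}
\item[\rm(i)] The operator $I_d:A^p_\om\to L^q(\mu)$ is bounded if and only if
\begin{equation}\label{box}
\sup_{I\subset\T}\frac{\mu(S(I))}{\om(S(I))^{q/p}}<\infty.
\end{equation}
In that case $\|I_d\|^q$ is comparable to this supremum, with constants depending only on $\om$ and $q/p$.
\item[\rm(ii)] The operator $I_d:A^p_\om\to L^q(\mu)$ is compact if and only if
\begin{equation}\label{box0}
\lim_{|I|\to0}\frac{\mu(S(I))}{\om(S(I))^{q/p}}=0.
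\end{equation}
\end{itemize}
\end{theorem}

The difficulty lies in the sufficiency of \eqref{box}. The proof in \cite{PR}, extended to doubling weights in \cite{Pe}, follows H\"ormander~\cite{Ho}. It dominates $f$ by a weighted maximal function, proves a weak type inequality by a covering lemma, and passes to the strong type by a Marcinkiewicz argument. The proof in \cite{PR2} works with the distribution function of a non-tangential maximal function. Closest to ours is the argument of Seip~\cite[Theorem~1]{Se} for $p=q=2$. He divides $\D$ into annuli adapted to $\om$ and quotes Carleson's theorem on each of them. Jacob, Partington and Pott~\cite{JPP} also reduce the case $p=q\ge1$ in the half-plane to Carleson's theorem. That theorem is usually proved with maximal functions, although Petermichl, Treil and Wick~\cite{PTW} obtained it from Green's formula and Uchiyama's lemma.

We keep Seip's summation over annuli, but prove the estimate on each annulus directly and for all $p>0$. To bound $|f(a)|^p$, we apply the Poisson inequality to $|f|^pe^{-h}$, where $h$ is a superposition of the Poisson kernels of the points $b$ with $|b|\ge|a|$. The condition on Carleson squares keeps $h(a)$ bounded, and the integration in $a$ then reduces to $\int_0^\infty e^{-t}\,dt=1$. This exponential factor is due to Jones~\cite{Jo}, who used it to construct bounded solutions of interpolation and $\overline\partial$-problems. The case $q>p$ follows from the case $q=p$ by the familiar device of absorbing a power of $|f|$ into the measure; see \cite{BJ} for related work on Hardy spaces. Our contribution is the combination of these ideas into a proof that needs only the basic properties of subharmonic functions.

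Section~\ref{s2} contains the test functions and Section~\ref{s3} the estimate on annuli. Theorem~\ref{main} is proved in Section~\ref{s4}. Section~\ref{s5}, which is not needed for that proof, treats the principal application of the theorem in \cite{PR}.

\section{Basic notation and lemmas on weights}\label{s2}

Let $m$ be the normalized arc length on $\T$, and put
$$
M_p^p(r,f)=\int_\T|f(r\z)|^p\,dm(\z),\qquad
P(w)=\operatorname{Re}\frac{1+w}{1-w}=\frac{1-|w|^2}{|1-w|^2}.
$$
Every subharmonic function $U$ in $\D$ satisfies the \emph{Poisson inequality}
\begin{equation}\label{poisson}
U(a)\le\int_\T U(r\z)P(\overline a\z/r)\,dm(\z),\quad |a|<r<1.
\end{equation}
For a radial weight $\om$, the function $W(r)=2\int_r^1\om(s)s\,ds$ is continuous and strictly decreasing on $[0,1]$, and
\begin{equation}\label{square}
\om(S(I))=\frac{|I|}{2\pi}\,W(1-|I|),\quad |I|\le1.
\end{equation}
Since $M_p(r,f)$ is non-decreasing in $r$,
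\begin{equation}\label{means}
\big(W(r)-W(t)\big)M_p^p(r,f)\le\int_{r\le|z|<t}|f|^p\om\,dA,\quad 0\le r<t\le1.
\end{equation}
By \eqref{means} with $t=1$ and \eqref{poisson}, bounded subsets of $A^p_\om$ are uniformly bounded on compact subsets of $\D$.

The first lemma is a form of \cite[Lemma~1.1]{PR}. It is all that we use about $\I\cup\R$.

\begin{lemma}\label{le:weight}
If $\om\in\I\cup\R$, then there is $\beta=\beta(\om)>0$ such that
\begin{equation}\label{doubling}
W(r)\le\left(\frac{1-r}{1-t}\right)^\beta W(t),\quad 0\le r\le t<1.
\end{equation}
\end{lemma}

\begin{proof}
For both classes the quotient \eqref{quotient} has a positive lower bound $1/\beta$. Hence
$-(1-r)W'(r)\le2\beta r\int_r^1\om(s)\,ds\le\beta W(r)$, and so $W(r)(1-r)^{-\beta}$ is non-decreasing.
\end{proof}

The test functions are the usual ones.

\begin{lemma}\label{le:test}
Let $0<p<\infty$ and $\om\in\I\cup\R$. For each arc $I\subset\T$ there is $F_I\in\H(\D)$ such that $|F_I|\ge1$ on $S(I)$ and $\|F_I\|_{A^p_\om}^p\le C(\om)\,\om(S(I))$.
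\end{lemma}

\begin{proof}
If $|I|>1$, take $F_I\equiv1$. Otherwise let $\delta=|I|$, let $\xi$ be the midpoint of $I$, and set
$$
a=(1-\delta)\xi,\qquad F_I(z)=\left(\frac{3\delta}{1-\overline az}\right)^{(\beta+2)/p},\qquad u(z)=\frac{\delta}{1-|az|}\le1.
$$
On $S(I)$ we have $|1-\overline az|\le2\delta+\delta/2$, and so $|F_I|\ge1$ there. The identity $\int_\T|1-\overline as\z|^{-2}\,dm(\z)=(1-|a|^2s^2)^{-1}$ gives $M_p^p(s,F_I)\le3^{\beta+2}\delta\,u(s)^{\beta+1}$. If $0<x<1$ and $u(z)>x$, then $1-|z|<\delta/x$. Thus $\om(\{u>x\})\le x^{-\beta}W(1-\delta)$ by \eqref{doubling}, and
$$
\int_\D u^{\beta+1}\om\,dA=(\beta+1)\int_0^1x^\beta\om(\{u>x\})\,dx\le(\beta+1)W(1-\delta).
$$
The assertion follows by \eqref{square}.
\end{proof}

\section{An embedding on annuli}\label{s3}

No weight appears in this section. We begin with the inequality behind Jones's construction.

\begin{lemma}\label{le:jones}
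Let $\sigma$ be a finite positive Borel measure on $\D$, and let $H(a)=\sigma(\{b:|b|\ge|a|\})$. Then $\int_\D e^{-H}\,d\sigma\le1$.
\end{lemma}

\begin{proof}
The set $\{H\le t\}$ is either empty or an increasing union of sets $\{b:|b|\ge|a_n|\}$ with $H(a_n)\le t$. Therefore $\sigma(\{H\le t\})\le t$, and Fubini's theorem yields
$$
\int_\D e^{-H}\,d\sigma=\int_0^\infty e^{-t}\sigma(\{H\le t\})\,dt\le\int_0^\infty te^{-t}\,dt=1.\qedhere
$$
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{le:annulus}
Let $0<p,K<\infty$, $0<r<1$ and $0\le\rho\le r^2$. Let $\nu$ be a positive Borel measure on $\D$ such that $\nu(S(I))\le K|I|$ whenever $|I|\le1-\rho$. Then
$$
\int_{\rho\le|a|\le r^2}|f(a)|^p\,d\nu(a)\le C_0K\,M_p^p(r,f),\quad f\in\H(\D),
$$
where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
For $a$ in the annulus $E=\{\rho\le|z|\le r^2\}$, define a non-negative harmonic function in $\D$ by
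$$
h_a(z)=\int_{\{b\in E:\,|b|\ge|a|\}}P\big(\overline bz/r^2\big)\,d\nu(b).
$$

We first bound $h_a(a)$. Put $\delta=1-|a|$, and let $I_j$, $j\in\mathbb Z$, be the closed arc of length $\delta$ centered at $e^{i(\arg a+j\delta)}$, with $\arg0=0$. Write a point $b$ of the domain of integration as $|b|e^{i(\arg a+\theta)}$ with $|\theta|\le\pi$, and let $j$ be an integer nearest to $\theta/\delta$. Then $b\in S(I_j)$ and $|\theta|\ge|j|\delta/2$. The point $w=\overline ba/r^2=|w|e^{-i\theta}$ satisfies $|a|^2\le|w|\le|a|$. Hence
$$
1-|w|^2\le4\delta,\qquad
|1-w|\ge\max\left\{\delta,\frac{|\theta|}{\pi}\right\}\ge\delta\max\left\{1,\frac{|j|}{2\pi}\right\}.
$$
Since $\nu(S(I_j))\le K\delta$, it follows that
$$
h_a(a)\le\lambda:=C_1K,\qquad C_1=4\sum_{j\in\mathbb Z}\max\left\{1,\frac{|j|}{2\pi}\right\}^{-2}<\infty.
$$

The function $|f|^pe^{-h_a/\lambda}$ is subharmonic, because $e^{-h_a/(p\lambda)}$ is the modulus of an analytic function. Therefore \eqref{poisson} gives
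$$
e^{-1}|f(a)|^p\le|f(a)|^pe^{-h_a(a)/\lambda}
\le\int_\T|f(r\z)|^pe^{-h_a(r\z)/\lambda}P(\overline a\z/r)\,dm(\z).
$$
For fixed $\z\in\T$, Lemma~\ref{le:jones} applied to $d\sigma(b)=\lambda^{-1}\chi_E(b)P(\overline b\z/r)\,d\nu(b)$ says that
$$
\int_Ee^{-h_a(r\z)/\lambda}P(\overline a\z/r)\,d\nu(a)\le\lambda.
$$
So integration over $E$ and Fubini's theorem give $\int_E|f|^p\,d\nu\le e\lambda M_p^p(r,f)$. This is the assertion with $C_0=eC_1$.
\end{proof}

\section{Proof of the main result}\label{s4}

\subsection{Boundedness}

If $I_d:A^p_\om\to L^q(\mu)$ is bounded, then Lemma~\ref{le:test} gives
$$
\mu(S(I))\le\int_\D|F_I|^q\,d\mu\le C(\om)^{q/p}\|I_d\|^q\,\om(S(I))^{q/p},
$$
and thus \eqref{box} holds, with the asserted lower bound for $\|I_d\|$.

For the converse, set
$$
K_\rho=\sup_{|I|\le1-\rho}\frac{\mu(S(I))}{\om(S(I))^{q/p}},\quad 0\le\rho<1.
$$
We will show that there is $C=C(\om)$ such that
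\begin{equation}\label{tail}
\int_{\rho\le|z|<1}|f|^q\,d\mu\le C^{q/p}K_\rho\|f\|_{A^p_\om}^q,\quad f\in A^p_\om,
\end{equation}
whenever $K_\rho<\infty$. The choice $\rho=0$ then completes the proof of (i). We may assume that $K_\rho>0$, for otherwise $\mu$ vanishes on $\{\rho\le|z|<1\}$.

Let first $q=p$. Put $D=2^\beta$, so that $W(r^2)\le DW(r)$ by \eqref{doubling}. Define $\rho=r_0<r_1<\cdots$ by $W(r_n)=D^{-n}W(\rho)$. Then $r_n\to1$. Moreover, $W(r_{n+2}^2)\le W(r_{n+1})$, that is, $r_{n+1}\le r_{n+2}^2$. By \eqref{square}, we have $\mu(S(I))\le K_\rho W(r_n)|I|$ whenever $|I|\le1-r_n$. Hence Lemma~\ref{le:annulus} and \eqref{means} yield
\begin{align*}
\int_{r_n\le|z|<r_{n+1}}|f|^p\,d\mu
&\le C_0K_\rho W(r_n)M_p^p(r_{n+2},f)\\
&\le\frac{C_0D^3}{D-1}\,K_\rho\int_{r_{n+2}\le|z|<r_{n+3}}|f|^p\om\,dA.
\end{align*}
Summing over $n\ge0$, we obtain \eqref{tail} with $C=C_0D^3/(D-1)$.

Let now $q>p$. Fix $t\in(\rho,1)$, and set
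$$
J=\int_{\rho\le|z|\le t}|f|^q\,d\mu<\infty,\qquad
d\nu=\chi_{\{\rho\le|z|\le t\}}|f|^{q-p}\,d\mu.
$$
By H\"older's inequality,
$$
\nu(S(I))\le J^{1-p/q}\mu(S(I))^{p/q}\le J^{1-p/q}K_\rho^{p/q}\,\om(S(I)),\quad |I|\le1-\rho.
$$
The case already proved, applied to $\nu$, therefore gives
$$
J=\int_\D|f|^p\,d\nu\le CJ^{1-p/q}K_\rho^{p/q}\|f\|_{A^p_\om}^p.
$$
Thus $J\le C^{q/p}K_\rho\|f\|_{A^p_\om}^q$, and \eqref{tail} follows by letting $t\to1^-$.\hfill$\Box$

\subsection{Compactness}

Assume that $I_d$ is compact. The functions $f_I=F_I/\om(S(I))^{1/p}$ are bounded in $A^p_\om$, so they form a totally bounded subset of $L^q(\mu)$. For each $\varphi\in L^q(\mu)$ we have $\int_{\rho\le|z|<1}|\varphi|^q\,d\mu\to0$ as $\rho\to1^-$. By taking finite $\varepsilon$-nets, we see that this convergence is uniform on totally bounded sets. Hence
$$
\frac{\mu(S(I))}{\om(S(I))^{q/p}}\le\int_{1-|I|\le|z|<1}|f_I|^q\,d\mu\to0,\quad |I|\to0.
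$$

Conversely, assume \eqref{box0}, that is, $K_\rho\to0$ as $\rho\to1^-$. Then $A^p_\om\subset L^q(\mu)$ by \eqref{tail}. Let $\{f_n\}$ be bounded in $A^p_\om$. By Montel's theorem we may pass to a subsequence that converges uniformly on compact sets. For all $\rho$ close to $1$, \eqref{tail} then gives
$$
\limsup_{n,k\to\infty}\int_\D|f_n-f_k|^q\,d\mu\le C^{q/p}K_\rho\sup_{n,k}\|f_n-f_k\|_{A^p_\om}^q.
$$
Letting $\rho\to1^-$, we find that the subsequence is Cauchy in $L^q(\mu)$. Thus $I_d$ is compact, and Theorem~\ref{main} is proved.\hfill$\Box$

\section{Integral operator $T_g$ on $A^p_\om$}\label{s5}

For $g\in\H(\D)$, define
$$
T_g(f)(z)=\int_0^zf(\z)g'(\z)\,d\z,\qquad
\om^\star(z)=\int_{|z|}^1\om(s)\log\frac{s}{|z|}\,s\,ds,
$$
and $d\mu_g=|g'|^2\om^\star\,dA$. By \cite[Theorem~4.1(i)]{PR}, if $\om\in\I\cup\R$, then $T_g$ is bounded on $A^p_\om$ exactly when $\sup_I\mu_g(S(I))/\om(S(I))<\infty$. This follows from Theorem~\ref{main} and the proposition below.

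In place of the area functions of \cite{PR}, we apply the Hardy--Stein identity to the pair $(f,T_g(f))$, in the spirit of Burkholder's differential subordination~\cite{Bu}. The absorption step at the end of the proof is modeled on one in \cite{PR}.

\begin{proposition}
Let $0<p<\infty$, let $\om$ be a radial weight and let $g\in\H(\D)$. Then $T_g$ is bounded on $A^p_\om$ if and only if $\mu_g$ is a $p$-Carleson measure for $A^p_\om$.
\end{proposition}

\begin{proof}
Write $\|\cdot\|=\|\cdot\|_{A^p_\om}$, and let $N(\nu)$ be the best constant in $\int|f|^p\,d\nu\le N(\nu)\|f\|^p$. If $G:\D\to\mathbb C^2$ is analytic and $G\not\equiv0$, then away from its zeros
$$
\Delta|G|^p=p|G|^{p-4}\big(2|G|^2|G'|^2+(p-2)|\langle G',G\rangle|^2\big)\asymp|G|^{p-2}|G'|^2.
$$
The subharmonic function $|G|^p$ is continuous, so its Riesz measure has no atoms at the zeros. Green's formula on $\{|z|<s\}$, integrated against $2s\om(s)\,ds$, now gives
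\begin{equation}\label{green}
\int_\D|G|^p\om\,dA\asymp\om(\D)|G(0)|^p+\int_\D|G|^{p-2}|G'|^2\om^\star\,dA,
\end{equation}
with constants depending only on $p$. From now on $f\in A^p_\om\setminus\{0\}$, $F=T_g(f)$ and $G=(f,F)$. Thus $|G(0)|=|f(0)|$ and $|G'|^2=|f'|^2+|fg'|^2$.

Assume that $N(\mu_g)<\infty$. If $p\le2$, then $|G|^{p-2}\le|f|^{p-2}$. So \eqref{green}, for $G$ and for $(f,0)$, yields $\|F\|^p\lesssim\|f\|^p+\int|f|^p\,d\mu_g\lesssim\|f\|^p$. If $p>2$, then \eqref{green} for $(0,F)$ and H\"older's inequality yield
$$
\|F\|^p\lesssim\int_\D|F|^{p-2}|f|^2\,d\mu_g\le N(\mu_g)\|F\|^{p-2}\|f\|^2.
$$
Hence $\|F\|^2\lesssim N(\mu_g)\|f\|^2$, provided $\|F\|<\infty$. To remove this proviso, apply the estimate to the dilation $F_t(z)=F(tz)$, which equals $T_{g_t}(f_t)$, and let $t\to1^-$. Here $\|f_t\|\le\|f\|$. Also $N(\mu_{g_t})\le N(\mu_g)$, because $\om$ is radial and $|g_t'(z)|^2\le\int_\T|g'(\z z)|^2P(t\z)\,dm(\z)$.

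Conversely, if $T_g$ is bounded, then \eqref{green} gives $\int|G|^{p-2}|f|^2\,d\mu_g\lesssim\|f\|^p$. This settles the case $p\ge2$, since $|G|\ge|f|$. If $p<2$, let $\nu_t$ be the restriction of $\mu_g$ to $\{|z|\le t\}$, $t<1$, so that $N(\nu_t)<\infty$. By H\"older's inequality and $|G|^p\le|f|^p+|F|^p$,
$$
\int|f|^p\,d\nu_t\le\left(\int|G|^{p-2}|f|^2\,d\mu_g\right)^{\frac p2}\left(\int|G|^p\,d\nu_t\right)^{1-\frac p2}
\lesssim N(\nu_t)^{1-\frac p2}\|f\|^p,
$$
with a constant independent of $t$ and $f$. Thus $N(\nu_t)$ is bounded in $t$, and $N(\mu_g)<\infty$ by monotone convergence.
\end{proof}

\section{Further discussion}

The proof of Theorem~\ref{main} is unaffected by a constant factor $A\ge1$ on the right of \eqref{doubling}; one takes $D=A2^\beta$. It therefore covers every radial weight with $W(r)\lesssim W(\frac{1+r}2)$, the setting of \cite{PR2}. Moreover, Lemma~\ref{le:annulus} with $\rho=0$ and $r\to1^-$ is Carleson's embedding theorem for $H^p$. That theorem is thus a by-product of the argument.

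Analyticity is essential in Lemma~\ref{le:annulus}. The argument does not give the separate result \cite[Corollary~2.2]{PR} on the weighted maximal operator, which concerns arbitrary functions in $L^p_\om$. Nor have we treated $T_g:A^p_\om\to A^q_\om$ for $q\ne p$.

\end{document}
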